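\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ker}{Ker}

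\begin{document}

\title[Quantum limits of a metric graph]{Vertex amplitudes and the
  quantum limits of a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the quantum limits (semi-classical measures) of a compact
  quantum graph with generic edge lengths.  They were known to form the
  closure of the image of the Gauss map of the secular manifold, but this
  image had been computed only in a few examples.  We show that, apart from
  states carried by a single loop, it is the closure of the interior of a
  cone defined by one explicit condition at each vertex.  On a trivalent
  graph without loops the condition is the triangle inequality for the three
  amplitudes that meet at the vertex, and there is no other restriction.  We
  also prove that, apart from the loop states, the masses of the
  eigenfunctions have an absolutely continuous limiting distribution, and we
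  give a formula for its density.  The proofs cut the graph into stars and
  use the amplitudes, instead of the edge lengths, as coordinates.
\end{abstract}

\maketitle

\section{Introduction}

A quantum limit is a weak limit of the densities $|f_n|^2$ of eigenfunctions
whose eigenvalues tend to infinity.  Listing all quantum limits of a given
system is a basic problem of quantum chaos, and complete answers are rare.
On the round sphere every measure that is invariant under the geodesic flow
occurs \cite{JZ}, while for Hecke eigenfunctions on compact arithmetic
surfaces only the uniform measure does \cite{Lin}.  On flat tori the limits
obey arithmetic restrictions \cite{Jak}.

Quantum graphs, introduced as a model of quantum chaos by Kottos and
Smilansky \cite{KS}, lie between these extremes.  Their classical dynamics is
ergodic, but their eigenfunctions need not equidistribute.  Berkolaiko,
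Keating and Winn proved this for star graphs \cite{BKW}, and Schanz and Kottos
found eigenfunctions that concentrate on cycles \cite{SK}.  Equidistribution
can be recovered along suitable sequences of growing graphs
\cite{GKP,AISW}.  Our subject is the high energy limit on a fixed graph.

The problem of describing all quantum limits of a fixed graph was taken up by
Colin de Verdi\`ere \cite{CdV}.  Building on the work of Barra and Gaspard
\cite{BG}, he proved that for generic edge lengths they form the closure of
the image of the Gauss map of the secular manifold.  He also identified the
limits with minimal support.  This answer is implicit, since the secular
manifold is defined by a determinant that involves the whole graph.  The
image is computed in \cite{CdV} for three graphs: the star with three edges,
the figure eight, and a loop with an edge attached.  More recently Nietschmann
\cite{Nie} studied the multifractal properties of the limits on star graphs.
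We know of no earlier explicit description for a general graph, or of a
determination of the dimension of the set.

We give such a description here.  Each vertex imposes an elementary condition
on the amplitudes of the edges that meet there.  One might expect further
conditions from the cycles of the graph, but we prove that every interior
point of the cone cut out by the vertex conditions is a quantum limit.
Conversely, all quantum limits other than loop states lie in the closure of
that interior.

The rest of this section fixes the notation.  In section~\ref{sec:stars} we
cut the graph into stars and study the amplitudes of a single star.  The main
result, theorem~\ref{thm:main}, is stated and proved in
section~\ref{sec:main}.  Section~\ref{sec:appl} turns it into explicit
inequalities for vertices of low degree and derives the limiting distribution
of the masses.  The last section says what remains open.  The results that we
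use from the literature are collected in the appendix.

\subsection{Quantum graphs}

Let $\Gamma$ be a finite connected graph with edge set $\cE$, and let
$E=|\cE|$.  Loops and multiple edges are allowed.  The edges have lengths
$\ell=(\ell_e)\in(0,\infty)^\cE$, and $L=\sum_e\ell_e$.  We consider the
operator $-d^2/dx^2$ with the Neumann--Kirchhoff conditions: functions are
continuous, and their outgoing derivatives at each vertex add up to zero.  See
\cite{BK} for the general theory.

Vertices of degree two have no effect, so we assume that there are none.  We
also exclude the interval, the circle and the figure eight.  The first two are
elementary, and the last is treated in \cite{CdV}.

Let $\cV_0$ be the set of vertices of degree at least three.  An edge is
\emph{inner} if it joins two different vertices of $\cV_0$.  Every other edge
is a \emph{loop} or is \emph{pendant}, that is, it ends at a vertex of degree
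one.  The vertices in $\cV_0$ and the inner edges form a connected graph
$\Gamma_0$.  For $v\in\cV_0$ let $\cE_v$ be the set of edges at $v$, with each
loop listed once, and let $d_v=|\cE_v|$.  Put $w_e=2$ for a loop and $w_e=1$
for any other edge.  Our assumptions imply that
\begin{equation}
  \label{eq:degree}
  d_v\geq3,\qquad\text{or}\qquad d_v=2\ \text{ and the two weights are $1$ and $2$}.
\end{equation}
A \emph{mandarin} is a graph with two vertices in which every edge joins one
to the other.  This is the only graph for which $\cE_u=\cE_v$ with $u\neq v$.

\subsection{Quantum limits}

A real eigenfunction $f$ with eigenvalue $k^2>0$ equals
$A_e\cos(kx-\theta_e)$ on the edge $e$, where $A_e\geq0$ is its
\emph{amplitude}.  We call $m(f)=(A_e^2)_{e\in\cE}$ its \emph{mass vector}.
As $k\to\infty$, the measure $f^2dx$ is weakly close to the measure with
constant density $m_e/2$ on each edge $e$.  So we may work with mass vectors
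alone.

\begin{definition}
  The set $\cM(\ell)\subset[0,\infty)^\cE$ of \emph{quantum limits} consists
  of all limits of $m(f_j)$, where the $f_j$ are real eigenfunctions,
  normalized in any way, whose eigenvalues tend to infinity.
\end{definition}

This set is a closed cone.  We call $\ell$ \emph{generic} if its entries are
rationally independent and all eigenvalues are simple.  Generic length vectors
form a residual set \cite{Fri,CdV}.

Reflecting a loop about its midpoint is a symmetry of the graph.  Call an
eigenfunction \emph{even} if it is invariant under all these reflections.  On
a graph without loops every eigenfunction is even.  An eigenfunction that is
odd under the reflection of a loop $e$ vanishes outside $e$.  Such a
\emph{loop state} exists exactly when $k\ell_e\in2\pi\mathbb Z$.  Each
eigenspace is spanned by even eigenfunctions and loop states.  We write $\cL$
for the union of the nonnegative coordinate axes that belong to loops, so the
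mass vector of a loop state lies in $\cL$.

\subsection{The secular manifold}

The coefficients of the eigenfunctions with eigenvalue $k^2$ solve a linear
system that depends only on the point
\[
  z=(\rme^{\rmi\kappa_e})_{e\in\cE}\in\T^\cE,\qquad \kappa=k\ell .
\]
The \emph{secular manifold} $\Sigma\subset\T^\cE$ is the set of $z$ for which
this system has a nonzero solution.  The points at which the solution space is
one-dimensional form a real analytic hypersurface $\Sigma^\reg$.  On it the
eigenfunction can locally be chosen to depend analytically on $z$.  The
remainder $\Sigma\setminus\Sigma^\reg$ has dimension at most $E-2$
\cite[Theorem 1.1]{CdV}.  Let $\Sigma^\even$ be the open subset of
$\Sigma^\reg$ on which the eigenfunction is even.

Let $\cR$ be the cone of mass vectors of the eigenfunctions at the points of
$\Sigma^\reg$.  It is the image of the Gauss map of $\Sigma^\reg$, and it does
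not depend on $\ell$.  By theorem~\ref{thm:cdv},
$\cM(\ell)=\overline{\cR}$ for generic $\ell$.  Our task is to compute
$\overline\cR$.

\section{Cutting the graph into stars}
\label{sec:stars}

Cut all the edges, so that each vertex $v\in\cV_0$ becomes a star with open
leads.  A solution on this star is given by its value $a_v$ at $v$ and its
outgoing derivatives $kp_{e,v}$.  For an even function the two derivatives
along a loop are equal.  Allowing complex values, we obtain the space of
\emph{vertex data}
\[
  W_v=\Big\{(a,p)\in\C\times\C^{\cE_v}:\ \sum_{e\in\cE_v}w_ep_e=0\Big\},
  \qquad \dim W_v=d_v .
\]
The masses on the leads are given by the quadratic map
\[
  \mu_v:W_v\to\C^{\cE_v},\qquad \mu_v(a,p)=(a^2+p_e^2)_{e\in\cE_v}.
\]
We write $x=(x_v)_{v\in\cV_0}$ for a point of $W=\bigoplus_vW_v$.

The solutions on the stars fit together to form an even eigenfunction exactly
when
\begin{equation}
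  \label{eq:glue}
  \begin{aligned}
    a_v+\rmi p_{e,v}&=z_e\,(a_u-\rmi p_{e,u})
      &&\text{for an inner edge $e=uv$, in both directions},\\
    a_v+\rmi p_{e,v}&=z_e\,(a_v-\rmi p_{e,v})
      &&\text{for a loop $e$ at $v$},\\
    a_v+\rmi p_{e,v}&=z_e^2\,(a_v-\rmi p_{e,v})
      &&\text{for a pendant edge $e$ at $v$}.
  \end{aligned}
\end{equation}
The last two equations say that the derivative vanishes at the midpoint of the
loop and at the free end of the pendant edge.  There are $\sum_vd_v=\dim W$
equations.  We write them as $B(z)x=0$, where $B(z)$ is a square matrix with
polynomial entries, and we allow all $z\in(\C^*)^\cE$.

The two equations of an inner edge imply $a_u^2+p_{e,u}^2=a_v^2+p_{e,v}^2$.
So every solution belongs to the variety
\[
  X=\big\{x\in W:\ \text{there is }m\in\C^\cE\text{ with }
  \mu_v(x_v)=m|_{\cE_v}\text{ for all }v\in\cV_0\big\}.
\]
The vector $m=m(x)$ is determined by $x$.  The variety $X$ does not involve
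the edge lengths, and these can be recovered from it.

\begin{lem}
  \label{lem:recover}
  Let $P$ be the number of pendant edges.  If $x\in X$ and $m_e(x)\neq0$ for
  all $e$, then $B(z)x=0$ holds for exactly $2^P$ points $z$.  If $x$ is real,
  these points lie in $\Sigma$, and $x$ is the vertex data of an even
  eigenfunction with mass vector $m(x)$.
\end{lem}

\begin{proof}
  None of the numbers $a_v\pm\rmi p_{e,v}$ is zero.  Hence \eqref{eq:glue}
  determines $z_e$, up to a sign if $e$ is pendant.  The two equations of an
  inner edge give the same value, because the masses at its two ends agree.
  For real $x$ the same equality gives $|z_e|=1$.
\end{proof}

The next two lemmas concern a single star.  Define
\[
  J_v(a,p)=a\sum_{e\in\cE_v}w_e\prod_{e'\neq e}p_{e'} .
\]

\begin{lem}
  \label{lem:jac}
  The differential of $\mu_v$ is invertible exactly where $J_v\neq0$.  The
  polynomial $J_v$ does not vanish identically on $W_v$.
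\end{lem}

\begin{proof}
  The kernel of the differential is given by the $d_v+1$ equations
  $a\,da+p_e\,dp_e=0$ and $\sum_e w_e\,dp_e=0$.  Their determinant is $\pm J_v$.
  If $d_v\geq3$, take $a=1$, one $p_e$ equal to zero and all others nonzero.
  Then $J_v\neq0$.  If $d_v=2$, with $w_1=2$ and $w_2=1$, then $p_2=-2p_1$ and
  $J_v=-3ap_1$.
\end{proof}

We say that an irreducible hypersurface \emph{involves} a coordinate if its
defining polynomial depends on that coordinate.

\begin{lem}
  \label{lem:branch}
  There is a proper algebraic subset $D_v\subset\C^{\cE_v}$ over whose
  complement $\mu_v$ is a finite unbranched covering, and such that every
  hypersurface component of $D_v$ involves all the coordinates $m_e$,
  $e\in\cE_v$.
\end{lem}

\begin{proof}
  Let $D_v$ be the union of the hyperplanes $\sum_e\pm w_em_e=0$, for all
  choices of signs, and the Zariski closure of the set of critical values of
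  $\mu_v$.

  We first show that $\mu_v$ is proper over the complement of $D_v$.  Suppose
  that $(a,p)\to\infty$ in $W_v$ while $m=\mu_v(a,p)$ converges.  Then
  $a\to\infty$, and along a subsequence
  \[
    p_e=\epsilon_e\,\rmi a\Big(1-\frac{m_e}{2a^2}+O(|a|^{-4})\Big)
  \]
  with fixed signs $\epsilon_e$.  The equation $\sum w_ep_e=0$ gives first
  $\sum\epsilon_ew_e=0$ and then $\sum\epsilon_ew_em_e\to0$.  So the limit of
  $m$ lies in $D_v$.  A proper local biholomorphism is a finite covering, which
  proves the first assertion.

  The hyperplanes involve all coordinates.  Any other hypersurface component
  is the closure of $\mu_v(Y)$ for an irreducible component $Y$ of
  $\{J_v=0\}$.  Suppose first that no $p_e$ vanishes identically on $Y$.  At a
  generic point of $Y$ we have $a\sum_e w_e/p_e=0$, and therefore
  \[
    \sum_e\frac{w_e}{p_e}\,dm_e
    =2a\,da\sum_e\frac{w_e}{p_e}+2\sum_ew_e\,dp_e=0 .
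  \]
  Thus $(w_e/p_e)_e$ is conormal to the hypersurface.  All its entries are
  nonzero, so the hypersurface involves all coordinates.

  Otherwise $Y$ is a hyperplane $\{p_e=0\}$ of $W_v$, on which
  $J_v=aw_e\prod_{e'\neq e}p_{e'}$.  This vanishes identically only if
  $d_v=2$.  In that case $\mu_v(Y)$ is the line $m_1=m_2$, which involves both
  coordinates.
\end{proof}

Let
\[
  X^\circ=\{x\in X:\ J_v(x_v)\neq0\text{ for all }v\in\cV_0\}.
\]
Near a point of $X^\circ$, every $x_v$ is a holomorphic function of $m$.  So
$X^\circ$ is a smooth variety of dimension $E$, and \emph{the masses are local
coordinates on it}.  In the same way they are local coordinates on the set
$X^\circ_\R$ of its real points.

It remains to decide when the eigenvalue produced by lemma~\ref{lem:recover}
is simple.  For $x\in X^\circ$ with all $m_e\neq0$, and for an inner edge
$e=uv$, put
\[
  r_e=\frac1{m_e}\Big(\frac{p_{e,u}}{a_u}+\frac{p_{e,v}}{a_v}\Big).
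\]
Orient the inner edges, and let $H(x)$ be the bilinear form
$\sum_er_ej_ej'_e$ on the space of circulations of $\Gamma_0$.  Let $h(x)$ be
its determinant in a fixed basis, with $h=1$ if $\Gamma_0$ is a tree.  Forms
of this kind are familiar from the magnetic interpretation of the nodal count
\cite{CdVmag,BWe}.

\begin{lem}
  \label{lem:simple}
  Let $x\in X^\circ$ have all $m_e\neq0$ and $h(x)\neq0$, and let $B(z)x=0$.
  Then $\Ker B(z)=\C x$.  If moreover $x$ is real and $p_{e,v}\neq0$ for every
  loop $e$, then $z\in\Sigma^\even$ and $m(x)\in\cR$.
\end{lem}

\begin{proof}
  Let $y=(b_v,q_{e,v})$ lie in $\Ker B(z)$, and consider the Wronskians
  \[
    j_{e,v}=a_vq_{e,v}-p_{e,v}b_v .
  \]
  They satisfy $\sum_ew_ej_{e,v}=0$ at every vertex.  On a loop or a pendant
  edge $j_{e,v}=0$, because $(a_v,p_{e,v})$ and $(b_v,q_{e,v})$ solve the same
  nontrivial linear equation.

  For an inner edge $e=uv$ let $c=(z_e+z_e^{-1})/2$ and
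  $s=(z_e-z_e^{-1})/2\rmi$.  Equations \eqref{eq:glue} read
  \[
    a_v=c\,a_u+s\,p_{e,u},\qquad p_{e,v}=s\,a_u-c\,p_{e,u},
  \]
  and the same relations hold for $y$.  They give
  \[
    j_{e,v}=-j_{e,u},\qquad a_ub_v-a_vb_u=s\,j_{e,u},\qquad
    a_up_{e,v}+a_vp_{e,u}=s\,m_e .
  \]
  Hence $j$ is a circulation of $\Gamma_0$, and
  \[
    \frac{b_v}{a_v}-\frac{b_u}{a_u}=r_e\,j_{e,u}.
  \]
  Differences of a function on the vertices are orthogonal to all
  circulations.  So $j$ lies in the kernel of $H(x)$, and therefore $j=0$.  It
  follows that $b_v/a_v$ is constant and that $y$ is a multiple of $x$.

  For a loop, $p_{e,v}\neq0$ implies $z_e\neq1$.  So there are no loop states
  at $z$, and the second assertion follows.
\end{proof}

\section{The set of quantum limits}
\label{sec:main}

\begin{definition}
  The \emph{local cone} $S_v$ is the image under $\mu_v$ of the real points of
  $W_v$.  Equivalently, $(m_e)_{e\in\cE_v}$ lies in $S_v$ if, for some choice
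  of signs, the equation
  \begin{equation}
    \label{eq:local}
    \sum_{e\in\cE_v}\pm\,w_e\sqrt{m_e-t}=0
  \end{equation}
  has a solution $t$ with $0\leq t\leq\min_{e\in\cE_v}m_e$.  We put
  \[
    \cC=\big\{m\in\R^\cE:\ m|_{\cE_v}\in S_v\text{ for every }v\in\cV_0\big\}.
  \]
\end{definition}

The cone $\cC$ is closed.  It contains the mass vector of every real even
eigenfunction.

\begin{thm}
  \label{thm:main}
  The cone $\cC$ has nonempty interior in $\R^\cE$, and
  \begin{equation}
    \label{eq:main}
    \overline\cR=\overline{\Int\cC}\,\cup\,\cL .
  \end{equation}
  For generic edge lengths, this is the set $\cM(\ell)$ of all quantum limits
  of $\Gamma$.
\end{thm}

\subsection{Outline of the proof}

By lemma~\ref{lem:recover}, each positive vector in $\cC$ is the mass vector
of an eigenfunction for some edge lengths.  But its eigenvalue may be
multiple, and such an eigenfunction need not be a limit of eigenfunctions with
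simple eigenvalues.  For example, on the figure eight any combination of the
two loop states occurs for suitable lengths, yet there are only three rays of
quantum limits \cite{CdV}.

We deal with this by showing that $X^\circ$ is irreducible.  One point with
$h\neq0$ then suffices to make almost all the eigenvalues simple.  We find
such a point among the complex ones, by letting the masses tend to zero off a
spanning tree.  For the opposite inclusion we show that almost every simple
even eigenfunction has its vertex data in $X^\circ$.  This step uses the
irreducibility theorem of Kurasov and Sarnak.

\subsection{Three propositions}

\begin{prop}
  \label{prop:irred}
  If $\Gamma$ is not a mandarin, then $X^\circ$ is irreducible.
\end{prop}

\begin{proof}
  Let $\tilde D_v=D_v\times\C^{\cE\setminus\cE_v}$ and
  $U=\C^\cE\setminus\bigcup_v\tilde D_v$.  By lemma~\ref{lem:branch}, the part
  $X_U$ of $X$ that lies over $U$ is a finite covering of $U$.  Its fiber is
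  the product $\prod_vF_v$ of the fibers of the maps $\mu_v$, and $\pi_1(U)$
  acts on each factor.  The action on $F_v$ is transitive.  Indeed, the
  corresponding covering of $U$ is a Zariski open subset of the vector space
  $W_v\times\C^{\cE\setminus\cE_v}$, so it is connected.

  The group $\pi_1(U)$ is generated by meridians.  These are small circles
  around generic points of the hypersurface components of
  $\bigcup_v\tilde D_v$, joined to the base point by arbitrary paths.  A
  hypersurface component of $\tilde D_v$ involves exactly the coordinates in
  $\cE_v$.  Since the sets $\cE_v$ are distinct, it is not contained in
  $\tilde D_u$ for any $u\neq v$.  So its meridians act trivially on every
  $F_u$ with $u\neq v$.

  Let $G_v$ be the subgroup generated by the meridians of $\tilde D_v$.  It
  acts trivially on the other factors.  It is transitive on $F_v$, because
  $\pi_1(U)$ is transitive and all the remaining generators act trivially on
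  $F_v$.  Hence $\pi_1(U)$ is transitive on $\prod_vF_v$, and $X_U$ is
  connected.  As $m$ is a local biholomorphism on $X^\circ$, the set $X_U$ is
  dense in $X^\circ$.  So the smooth variety $X^\circ$ is connected, and
  therefore irreducible.
\end{proof}

\begin{prop}
  \label{prop:h}
  There is a point $x\in X^\circ$ with all $m_e\neq0$ and $h(x)\neq0$.
\end{prop}

\begin{proof}
  Choose a spanning tree of $\Gamma_0$, and let $N$ be the set of inner edges
  outside it.  For $v\in\cV_0$ put $\cE_v'=\cE_v\setminus N$ and
  $n_v=|\cE_v\cap N|$.  The set $\cE_v'$ is not empty.  Consider the subspace
  \[
    W_v'=\{(a,p)\in W_v:\ p_e=\rmi a\text{ for all }e\in\cE_v\cap N\},
    \qquad\dim W_v'=|\cE_v'| .
  \]
  We claim that $J_v$ does not vanish identically on $W_v'$.  If $n_v=0$, this
  is lemma~\ref{lem:jac}.  Otherwise take $a=1$, so that the constraint becomes
  $\sum_{e\in\cE_v'}w_ep_e=-\rmi n_v\neq0$.
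  \begin{enumerate}
  \item If $|\cE_v'|\geq2$, we can make one of these $p_e$ zero and all the
    others nonzero.  Then $J_v\neq0$.
  \item If $\cE_v'=\{e\}$, then $e$ is a tree edge, so $w_e=1$ and
    $n_v\geq2$.  Now $p_e=-\rmi n_v$, and
    \[
      \sum_{e'\in\cE_v}\frac{w_{e'}}{p_{e'}}
      =\frac{n_v}{\rmi}+\frac{1}{-\rmi n_v}
      =\rmi\,\frac{1-n_v^2}{n_v}\neq0 .
    \]
    Again $J_v\neq0$.
  \end{enumerate}

  The map $\mu_v$ sends $W_v'$ into the coordinate subspace on which $m_e=0$
  for $e\in N$.  The two spaces have the same dimension, and the map is an
  immersion wherever $J_v\neq0$.  Hence the image of
  $W_v'\cap\{J_v\neq0\}$ contains a nonempty Zariski open subset of that
  subspace.  Choose $m^*\in\C^\cE$ that vanishes on $N$ and has generic nonzero
  entries elsewhere.  Then there is $x^*\in X^\circ$ with $m(x^*)=m^*$ and
  $x_v^*\in W_v'$ for all $v$.

  Use the masses as coordinates near $x^*$.  Replace $m_e^*=0$ by
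  $\varepsilon\neq0$ for all $e\in N$, and keep the other masses fixed.  As
  $\varepsilon\to0$, we have $\varepsilon r_e\to2\rmi$ for $e\in N$, while
  $r_e$ stays bounded on the tree.  In the basis of fundamental cycles, the
  matrix of $\varepsilon H$ therefore tends to $2\rmi$ times the identity.  So
  $h\neq0$ for small $\varepsilon$.
\end{proof}

\begin{prop}
  \label{prop:ae}
  Outside a subset of $\Sigma^\even$ of $(E-1)$-dimensional measure zero, the
  vertex data of the eigenfunction lie in $X^\circ$.
\end{prop}

\begin{proof}
  Put $J(x)=\prod_vJ_v(x_v)$.  This is a homogeneous polynomial of positive
  degree.  Locally on $\Sigma^\even$ the vertex data $x(z)$ can be chosen to
  be analytic.  So it is enough to show that $J(x(z))$ does not vanish on any
  nonempty open subset $O\subset\Sigma^\even$.  Suppose that it does.

  Assume first that $\Gamma$ is not a mandarin.  By theorem~\ref{thm:ks},
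  \[
    Z=\{z\in(\C^*)^\cE:\ \Ker B(z)\neq0\}
  \]
  is an irreducible hypersurface.  It contains $O$, which is a totally real
  submanifold of real dimension $E-1$.  Hence $O$ is Zariski dense in $Z$.
  For $z\in Z$ the range of the adjugate matrix $\adj B(z)$ lies in
  $\Ker B(z)$.  So for every fixed vector $y$ the polynomial
  $z\mapsto J(\adj B(z)\,y)$ vanishes on $O$, and therefore on $Z$.

  Now take $x$ from proposition~\ref{prop:h}, and a point $z$ with $B(z)x=0$.
  By lemma~\ref{lem:simple} the kernel of $B(z)$ is $\C x$.  So the range of
  $\adj B(z)$ is exactly $\C x$.  Since $J(x)\neq0$, this is a contradiction.

  Let $\Gamma$ be a mandarin with vertices $u,v$.  A simple eigenfunction is
  symmetric or antisymmetric under the exchange of the vertices, so
  $x_u=\pm x_v$.  If $a_v=0$, then at least two of the $p_{e,v}$ are nonzero,
  and the corresponding $z_e$ equal $\pm1$.  This confines $z$ to a set of
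  dimension $E-2$.  If $a_v\neq0$, then $p_{e,v}/a_v$ equals $\tan(\kappa_e/2)$
  in the symmetric case and $-\cot(\kappa_e/2)$ in the antisymmetric case.  As
  $z$ runs through $O$, these vectors fill an open subset of the hyperplane
  $\sum_e p_e=0$.  This contradicts lemma~\ref{lem:jac}.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}

For generic $\ell$ all eigenvalues are simple.  They include the eigenvalue
$(2\pi/\ell_e)^2$ of each loop $e$, so $\cL\subset\overline\cR$.  By Weyl's law
the loop states account for at most half of the spectrum, so $\Sigma^\even$ is
not empty.

\emph{Every point of $\cR$ lies in the right-hand side of \eqref{eq:main}.}
A simple eigenfunction is either a loop state or even.  In the first case its
mass vector lies in $\cL$.  In the second case, proposition~\ref{prop:ae} shows
that its mass vector is a limit of vectors $m(x)$ with $x\in X^\circ_\R$.  The
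map $m$ is a local diffeomorphism from $X^\circ_\R$ to $\R^\cE$, and it takes
values in $\cC$.  So each $m(x)$ lies in $\Int\cC$.  In particular
$\Int\cC\neq\emptyset$.

\emph{Every point of $\Int\cC$ lies in $\overline\cR$.}  Arbitrarily near such
a point there is $m\in\cC$ for which no $m|_{\cE_v}$ is a critical value of
$\mu_v$.  Choose a real preimage $x_v$ at each vertex.  Together they form a
point $x\in X^\circ_\R$, and all its masses are positive since $a_v\neq0$.

Suppose that $\Gamma$ is not a mandarin.  By propositions \ref{prop:irred} and
\ref{prop:h}, the rational function $h$ does not vanish on any open subset of
$X^\circ$.  The same is then true on $X^\circ_\R$, because a holomorphic
function of $m$ that vanishes on an open set of real $m$ vanishes identically.
None of the $p_{e,v}$ vanishes on an open subset of $X^\circ_\R$ either, since
the projection to the real points of $W_v$ is open.  So there are real points
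arbitrarily near $x$ that satisfy all the hypotheses of
lemma~\ref{lem:simple}.  Their mass vectors lie in $\cR$.

If $\Gamma$ is a mandarin, we choose $x_u=x_v=(a,p)$, and perturb this point
so that all $p_e\neq0$.  Then $r_e=2p_e/(am_e)$.  In a basis of fundamental
cycles,
\[
  h=\Big(\prod_er_e\Big)\sum_e\frac1{r_e}
   =\Big(\prod_er_e\Big)\,\frac{a^3}{2}\sum_e\frac1{p_e},
\]
where we used $m_e=a^2+p_e^2$ and $\sum_e p_e=0$.  This is nonzero because
$J_v\neq0$.  Lemma~\ref{lem:simple} applies again.

This proves \eqref{eq:main}.  The last assertion follows from
theorem~\ref{thm:cdv}. \qed

\section{Applications}
\label{sec:appl}

\subsection{Vertices of degree three and four}

For small degrees, condition \eqref{eq:local} reduces to linear inequalities
between the amplitudes $A_e=\sqrt{m_e}$.

\begin{lem}
  \label{lem:small}
  Let $v$ carry no loop, and order the amplitudes at $v$ as
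  $A_1\leq A_2\leq\cdots$.
  \begin{enumerate}
  \item For degree three, $S_v$ is given by $A_3\leq A_1+A_2$.
  \item For degree four, $S_v$ is given by
    $A_2+A_3-A_1\leq A_4\leq A_1+A_2+A_3$.
  \end{enumerate}
  At a vertex of degree three with a loop $e$ and another edge $e'$, the cone
  $S_v$ is given by $A_e\leq A_{e'}\leq2A_e$.
\end{lem}

\begin{proof}
  The last assertion is immediate from $p_{e'}=-2p_e$.  Without loops, let
  $d$ be the degree.  Since $p_d=-\sum_{e<d}p_e$,
  \[
    A_d=|a+\rmi p_d|\leq\Big|\sum_{e<d}(a+\rmi p_e)\Big|\leq\sum_{e<d}A_e .
  \]
  This proves both upper bounds.

  Let $d=4$.  The numbers $|p_e|$ are ordered in the same way as the
  amplitudes, and $|p_4|=\pm|p_1|\pm|p_2|\pm|p_3|$ for some signs.  If all
  three signs are positive, then $|p_4|-|p_3|\geq|p_2|-|p_1|$.  For every other
  choice of signs the ordering forces $|p_4|-|p_3|=|p_2|-|p_1|$.  The function
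  $s\mapsto\sqrt{a^2+s^2}$ is increasing and convex for $s\geq0$, so
  $A_4-A_3\geq A_2-A_1$.

  For the converse put $g_e(t)=\sqrt{A_e^2-t}$ on $[0,A_1^2]$, and note that
  $g_1(A_1^2)=0$.  If $d=3$, the function $g_1+g_2-g_3$ is nonnegative at $0$
  and nonpositive at $A_1^2$, so it has a zero.  If $d=4$, both
  \[
    g_1+g_2+g_3-g_4\qquad\text{and}\qquad g_1-g_2-g_3+g_4
  \]
  are nonnegative at $0$.  Their values at $A_1^2$ are opposite, so one of
  them has a zero.
\end{proof}

\begin{cor}
  \label{cor:cubic}
  Let $\Gamma$ have no loops, and let all its vertices have degree one or
  three.  For every rationally independent $\ell$, a nonnegative vector $m$ is
  a quantum limit if and only if, at each vertex of degree three, the three
  numbers $\sqrt{m_e}$ satisfy the triangle inequalities.  In particular,
  $\cM(\ell)$ is a convex cone of dimension $E$.
\end{cor}

\begin{proof}
  In terms of the masses, the triangle inequalities read
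  \[
    m_1^2+m_2^2+m_3^2\leq2(m_1m_2+m_2m_3+m_3m_1),\qquad m_i\geq0 .
  \]
  This is a circular cone.  So $\cC$ is closed and convex, and since it has
  nonempty interior, $\cC=\overline{\Int\cC}$.  Every real eigenfunction has
  its mass vector in $\cC$, whether or not its eigenvalue is simple.  Together
  with theorems \ref{thm:cdv} and \ref{thm:main}, this gives
  $\cC=\overline\cR\subset\cM(\ell)\subset\cC$.
\end{proof}

For the star with three edges, and for a loop with an edge attached,
theorem~\ref{thm:main} and lemma~\ref{lem:small} recover the sets computed in
\cite{CdV}.  Convexity is special to degree three.

\begin{cor}
  Let $\Gamma$ be a tree, or a $2$-connected graph without loops, and let
  $\ell$ be generic.  Then $\cM(\ell)$ is convex if and only if no vertex has
  degree greater than three.
\end{cor}

\begin{proof}
  One direction is corollary~\ref{cor:cubic}.  Suppose that $v$ has degree at
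  least four, and choose three edges at $v$.  Any two of them lie on a simple
  cycle, or on a simple path between vertices of degree one.  By
  theorem~\ref{thm:cdv}, the indicator vectors of these three cycles or paths
  are quantum limits.  Their sum equals $2$ on the three chosen edges and $0$
  on the other edges at $v$.  For this vector, \eqref{eq:local} requires $t=0$
  and $\pm\sqrt2\pm\sqrt2\pm\sqrt2=0$, which is impossible.  So the sum is not
  a quantum limit.
\end{proof}

\subsection{The distribution of the masses}

Using the masses as coordinates also shows how often each quantum limit is
approached.  Normalize mass vectors to lie in the simplex
\[
  \Delta=\{m\in[0,\infty)^\cE:\ \ell\cdot m=1\}.
\]
Let $\omega$ be the multiple of Lebesgue measure on $\Delta$ given by the form
$\iota_m(dm_1\wedge\dots\wedge dm_E)$.  For a loop $e$, let $\delta_e$ be the
unit point mass at the corresponding vertex of $\Delta$.

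For $x\in X^\circ_\R$ with all $p_{e,v}\neq0$, put
$\sigma_v=\sum_{e\in\cE_v}w_e/p_{e,v}$.  Define a symmetric $E\times E$ matrix
by
\begin{equation}
  \label{eq:K}
  K_{ee'}(x)=\sum_{v\,:\,e,e'\in\cE_v}
  \left(\delta_{ee'}\,\frac{w_ea_v}{2p_{e,v}m_e}
  -\frac{w_ew_{e'}}{2a_v\sigma_v\,p_{e,v}\,p_{e',v}}\right).
\end{equation}

\begin{thm}
  \label{thm:density}
  Let $\ell$ be generic, and let $m^{(n)}\in\Delta$ be the normalized mass
  vector of the $n$-th nonconstant eigenfunction.  Then the empirical
  distribution of $m^{(1)},\dots,m^{(N)}$ converges weakly, as $N\to\infty$, to
  \[
    \rho\,\omega+\sum_{e\ \mathrm{loop}}\frac{\ell_e}{2L}\,\delta_e ,
  \]
  where, for almost every $m\in\Delta$,
  \begin{equation}
    \label{eq:rho}
    \rho(m)=\frac{2^P}{4L\,(2\pi)^{E-1}\,|m|^2}
    \sum_{\substack{x\in X^\circ_\R\\ m(x)=m}}\big|\tr\adj K(x)\big| .
  \end{equation}
\end{thm}

The sum in \eqref{eq:rho} is finite.  Its terms are listed by solving the
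one-variable equation \eqref{eq:local} at each vertex separately, with
$t=a_v^2$.

\begin{proof}
  By theorem~\ref{thm:bg}, the limit is the image of the Barra--Gaspard measure
  under the normalized mass map $\Sigma^\reg\to\Delta$.  The loop states of
  $e$ occupy the subtorus $z_e=1$, up to a null set.  This subtorus has measure
  \[
    \frac\pi L\,(2\pi)^{-E}\,\ell_e\,(2\pi)^{E-1}=\frac{\ell_e}{2L},
  \]
  which accounts for the atoms.

  For the even eigenfunctions we change variables from $\kappa$ to $m$.  Put
  $\phi_{e,v}=\arctan(p_{e,v}/a_v)$.  Equations \eqref{eq:glue} say that
  \[
    \kappa_e\equiv\sum_{v\,:\,e\in\cE_v}w_e\,\phi_{e,v}\pmod\pi .
  \]
  Differentiating $m_e=a_v^2+p_{e,v}^2$ and $\sum_ew_ep_{e,v}=0$ gives
  \[
    da_v=\frac1{2a_v\sigma_v}\sum_{e\in\cE_v}\frac{w_e\,dm_e}{p_{e,v}},
    \qquad
    d\phi_{e,v}=\frac{a_v\,dm_e}{2p_{e,v}m_e}-\frac{da_v}{p_{e,v}} .
  \]
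  Hence $d\kappa=K\,dm$, with $K$ as in \eqref{eq:K}.  Scaling $m$ does not
  change $\kappa$, so $Km=0$.  Since $K$ is symmetric, it follows that
  \[
    \adj K=c\,mm^T,\qquad c=\frac{\tr\adj K}{|m|^2}.
  \]
  The pull-back of the form $\iota_\ell(d\kappa_1\wedge\dots\wedge d\kappa_E)$
  is therefore
  \[
    \iota_{(\adj K)\ell}\,(dm_1\wedge\dots\wedge dm_E)
    =c\,(\ell\cdot m)\,\iota_m(dm_1\wedge\dots\wedge dm_E).
  \]
  On $\Delta$ its absolute value is $|c|\,\omega$.

  Let $Y$ be the set of pairs $(x,z)$ with $x\in X^\circ_\R$, $m(x)\in\Delta$
  and $B(z)x=0$.  It is a manifold on which $m\in\Delta$ is a local coordinate.
  By lemma~\ref{lem:recover}, each $x$ occurs in $2^P$ pairs.  By
  proposition~\ref{prop:ae}, almost every $z\in\Sigma^\even$ occurs in exactly
  two pairs, $(\pm x,z)$.  The other points of $\Sigma^\reg$ occur in none,
  and $\Sigma\setminus\Sigma^\reg$ is a null set.  The area formula for the map
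  $Y\to\Sigma$ now shows that the even eigenfunctions contribute the density
  \[
    \frac\pi L\,(2\pi)^{-E}\,\frac{2^P}{2}\sum_{x}|c(x)|
  \]
  with respect to $\omega$.  This is \eqref{eq:rho}.
\end{proof}

Colin de Verdi\`ere showed that quantum ergodicity fails on a fixed graph with
generic lengths \cite{CdV}.  The next corollary shows that it fails even along
subsequences of positive density.

\begin{cor}
  Let $\ell$ be generic.  If a subsequence of $m^{(n)}$ converges to a point
  outside $\cL$, then it has density zero.  In particular, no subsequence of
  positive upper density equidistributes on $\Gamma$.
\end{cor}

\begin{proof}
  The upper density of the subsequence is at most the limiting measure of any
  closed ball around its limit.  Since $E\geq2$, the measure $\rho\,\omega$ has
  no atoms.  So the measure of the ball tends to zero with its radius.
\end{proof}

\section{Discussion}

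On a trivalent graph without loops, the eigenfunctions are constrained only by
the triangle inequalities.  For example, every positive amplitude profile that
changes by at most a factor of two between adjacent edges is a quantum limit.
This holds however large or well connected the graph is.  By contrast, a
vertex of degree four without loops already excludes profiles arbitrarily close
to the uniform one.  Lemma~\ref{lem:small} shows that the amplitudes
$(1-\varepsilon,1,1,1)$ cannot meet there.

Two questions are left open.  First, when there are vertices of degree four or
more, we have not decided whether $\cC$ always equals the closure of its
interior.  Theorem~\ref{thm:main} does not depend on the answer, but a positive
answer would simplify its statement.  Second, suppose that $\Gamma$ has no
loops and that $\ell$ is rationally independent, but the spectrum is not
simple.  Our results then give
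\[
  \overline{\Int\cC}\subset\cM(\ell)\subset\cC .
\]
A positive answer to the first question would therefore remove the assumption
of a simple spectrum for all graphs without loops, as it does in
corollary~\ref{cor:cubic}.

\appendix
\section{Quoted results on the secular manifold}

The three theorems below are stated for graphs that satisfy the assumptions of
the introduction.  The first combines Theorems 2.1 and 4.1 of \cite{CdV}.

\begin{thm}[Colin de Verdi\`ere]
  \label{thm:cdv}
  If $\ell$ is rationally independent, then $\overline\cR\subset\cM(\ell)$.  If
  $\ell$ is generic, then $\cM(\ell)=\overline\cR$.  In that case $\cM(\ell)$
  contains the indicator vector of every simple cycle, and of every simple path
  that joins two vertices of degree one.
\end{thm}

The second theorem goes back to Barra and Gaspard \cite{BG}.  Proofs are given
in \cite{BWi}, \cite[Section 3]{CdV} and \cite{ABB}.

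\begin{thm}[Equidistribution]
  \label{thm:bg}
  Let $\ell$ be generic, and let $k_n^2$ be the positive eigenvalues.  Then
  \[
    d\nu=\frac\pi L\,(2\pi)^{-E}\,
    \big|\iota_\ell(d\kappa_1\wedge\dots\wedge d\kappa_E)\big|
  \]
  is a probability measure on $\Sigma^\reg$.  For every bounded continuous
  function $F$ on $\Sigma^\reg$,
  \[
    \frac1N\sum_{n\leq N}F(\rme^{\rmi k_n\ell})\longrightarrow\int F\,d\nu .
  \]
\end{thm}

The third theorem concerns the bond scattering matrix $U(z)$ of \cite{KS},
regarded as a function of $z\in(\C^*)^\cE$.  It is due to Kurasov and Sarnak;
see \cite[Chapter 7]{Kur} and the account in \cite{Alo}.

\begin{thm}[Kurasov and Sarnak]
  \label{thm:ks}
  Suppose that $\Gamma$ is not a mandarin.  Then
  \[
    \det(I-U(z))=Q(z)\prod_{e\ \mathrm{loop}}(1-z_e),
  \]
  where $Q$ is an irreducible polynomial.  It is the determinant of $I-U(z)$
  on the subspace of vectors that are symmetric on every loop.
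\end{thm}

The outgoing and incoming coefficients at $v$ on the edge $e$ are
$(a_v-\rmi p_{e,v})/2$ and $(a_v+\rmi p_{e,v})/2$.  This identifies the
symmetric fixed vectors of $U(z)$ with the solutions of \eqref{eq:glue}.  So
the set $Z$ in the proof of proposition~\ref{prop:ae} is the zero set of $Q$
in $(\C^*)^\cE$.

\end{document}
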